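\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\vr}[1]{\mathsf{#1}}
\newcommand{\kw}[1]{\textbf{#1}}
\newcommand{\inc}[1]{\kw{inc}(#1)}
\newcommand{\dec}[1]{\kw{dec}(#1)}
\newcommand{\test}[1]{\kw{test}(#1)}
\newcommand{\fl}[2]{\langle #1\to #2\rangle}
\newcommand{\lp}[1]{\kw{loop}\,\{#1\}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\prog}[2]{\[#1\;=\;\left|\;\begin{array}{l}#2\end{array}\right.\]}

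\title{Reachability for Petri Nets Driving Continuous Counters\\ Costs Exactly Two Counters per Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study programs with $d$ discrete counters, whose final values are ignored, and $h$ continuous counters, which must reach a given target. Taken separately, the two halves are in ExpSpace and in NP. We show that together they have an $\FF_k$-complete reachability problem for $k=\min(d,h-1)$ when $k\geq3$, and an elementary one otherwise. With $D\geq7$ counters in total, the problem is therefore $\FF_{\lfloor(D-1)/2\rfloor}$-complete. The corresponding question for ordinary Petri nets is not settled here.
\end{abstract}

\section{Introduction}

The reachability problem for Petri nets, or equivalently for vector addition systems with states (VASS), is Ackermann-complete~\cite{LS19,CO21,Ler21}. Much less is known about how its complexity depends on the number of counters. In dimension $D\geq3$ it belongs to the fast growing class $\FF_D$~\cite{FYZ24}. Hardness for $\FF_d$ was obtained in dimension $6d$~\cite{CO21}, then $3d+2$~\cite{Las22}, $2d+4$~\cite{Ler21} and $2d+3$~\cite{CJLLO23}. Published tight bounds stop at dimension three~\cite{BEF21,WT26}. Leroux~\cite{Ler21} asks which side of this gap is right: does one level of the hierarchy cost one counter, or two?

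\medskip

Counters play two roles in the lower bounds of~\cite{Ler21,CJLLO23}. Some of them limit how often a loop is repeated. The others hold very large numbers, of which only the ratios matter. We make this distinction part of the model. A \emph{hybrid program} has $d$ \emph{discrete} counters, which are incremented and decremented as usual and may end with any value. It also has $h$ \emph{continuous} counters, which range over the nonnegative rationals and are updated by arbitrary nonnegative multiples of given vectors. The discrete part determines which vectors are offered, and in which order. The reachability problem asks whether the continuous counters can be brought to a given target.

\medskip

This is an untimed form of the hybrid Petri nets~\cite{DA10} in which the discrete part controls the continuous part, called D-elementary in~\cite{GA07}. For $h=0$ the problem is coverability, which is in ExpSpace~\cite{Rac78}. For $d=0$ it is reachability for continuous VASS, which is in NP~\cite{BH17}. Continuous counters controlled by a stack give a NExpTime-complete problem~\cite{BMTZ24}. For VASS with $d$ counters extended by integer counters, the known bounds are about $\FF_{d/2}$ and $\FF_{d+2}$~\cite{BCG26}.

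\medskip

\textbf{Contributions}. We determine the level of hybrid reachability for all $d$ and $h$. It is $\FF_{\min(d,h-1)}$-complete when this minimum is at least $3$, and elementary otherwise. Both answers to Leroux's question thus have an exact counterpart. If only discrete counters are counted, a level costs one counter. If all counters are counted, it costs two, and no construction can do better. In particular, non-primitive-recursive complexity needs neither integrality of the large counters nor any test on the small ones.

We do not determine the complexity of ordinary Petri nets in fixed dimension. Hybrid programs embed into Petri nets with one more counter (Remark~\ref{rem:embed}), so our lower bound transfers to them. Our upper bounds do not.

\medskip

Two ideas carry the proof. For the lower bound, the identity $(1-\varepsilon)(1+\varepsilon)=1-\varepsilon^2$ lets us keep a tiny ratio as the \emph{surplus} of an inequality instead of storing it in a counter. This saves the one continuous counter that is needed for tightness. For the upper bound, we prove a statement about continuous counters alone: if a target is reachable along some word of vectors in dimension $h$, then it is reachable along a subword of length about $F_{h-1}$, however long the word is.

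The other ingredients are borrowed. Amplifiers come from~\cite{CLLLM19}, and our nesting of them with doubling tests follows~\cite{CJLLO23}. The final simulation combines the test gadget of~\cite{Ler21} with the quadratic pairs of~\cite{CO22}. The bound in terms of $d$ refines arguments of Karp and Miller~\cite{KM69} and Rackoff~\cite{Rac78}. Monotone sequences of linear forms also serve as dual certificates for 3-VASS in~\cite{WT26}.

\medskip

\textbf{Outline}. Sections~\ref{sec:fast} and~\ref{sec:prog} give the definitions. Section~\ref{sec:test} removes tests on continuous counters. Sections~\ref{sec:square} and~\ref{sec:amp} build amplifiers, which Section~\ref{sec:sim} uses to simulate Minsky machines. Section~\ref{sec:disc} proves the upper bound in terms of $d$. Sections~\ref{sec:ext} and~\ref{sec:cont} prove the upper bound in terms of $h$. Section~\ref{sec:main} states the classification.

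\section{Fast Growing Functions}\label{sec:fast}

Let $F_0(x)=x+1$ and $F_{k+1}(x)=F_k^{x+1}(x)$. For $k\geq3$, the class $\FF_k$ consists of the problems decidable in time $F_k(p(n))$, where $p$ is computable in time bounded by a fixed iterate of $F_{k-1}$. Hardness refers to reductions computable within such a time bound~\cite{Sch16}.

\medskip

We call a function \emph{$2$-bounded} if it is bounded by an elementary function. For $k\geq3$ we call it \emph{$k$-bounded} if it is bounded by $F_k\circ e$ for an elementary $e$. We take all such bounds to be monotone. Every elementary function is bounded by an iterate of $F_2$. Moreover $F_2(F_k(x))\leq F_k(x+1)$ for $k\geq3$, and $F_k^n(x)\leq F_{k+1}(n+x)$. This gives the following two facts.

\begin{lemma}\label{lem:bounded}
Let $G$ be $k$-bounded and let $e$ be elementary. Then $e\circ G\circ e$ is $k$-bounded, and $x\mapsto G^{e(x)}(x)$ is $(k+1)$-bounded.
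\end{lemma}

Our amplifiers compute the functions defined for $a\geq1$ by
\[f_2(a)=2\cdot4^a,\qquad f_{j+1}(a)=f_j^{\,a}(1).\]
By induction on $j$, they are strictly increasing and satisfy $f_j(a)\geq a+2$.

\begin{lemma}\label{lem:f}
We have $f_j(2x+1)\geq2F_j(x)+1$ for all $j\geq2$ and $x\geq0$.
\end{lemma}
\begin{proof}
For $j=2$, use $F_2(x)=2^{x+1}(x+1)-1$. For the induction step, $f_j^{\,x}(1)\geq2x+1$ gives $f_{j+1}(2x+1)\geq f_j^{\,x+1}(2x+1)\geq2F_j^{x+1}(x)+1$.
\end{proof}

\section{Hybrid Programs}\label{sec:prog}

A \emph{configuration} maps discrete counters to $\N$ and continuous counters to $\Q_{\geq0}$. There are four kinds of commands.
\begin{itemize}
\item For a discrete counter $\vr b$, the commands $\inc{\vr b}$ and $\dec{\vr b}$ add $1$ and $-1$ to it.
\item A \emph{flow} is a vector $a\in\Z^h$. It adds $\lambda a$ to the continuous counters, for a freely chosen $\lambda\in\Q_{\geq0}$. We write flows as reactions. For instance, $\fl{\vr x+3\vr s}{4\vr y}$ takes $\lambda$ from $\vr x$, takes $3\lambda$ from $\vr s$, and adds $4\lambda$ to $\vr y$.
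\item For a continuous counter $\vr x$, the command $\test{\vr x}$ requires $\vr x=0$.
\end{itemize}
No command may make a counter negative. As in~\cite{Ler21}, programs are built from commands by series composition, nondeterministic choice, and \kw{loop}, which repeats its body any number of times. We write $P^{(m)}$ for $m$ copies of $P$ in series. An \emph{execution} always runs the program to its end.

\medskip

An instance of \emph{$(d,h)$-reachability} consists of a program without tests, having $d$ discrete and $h$ continuous counters, and of two vectors $u,v\in\N^h$. Numbers are written in binary. The question is whether some execution starts with discrete counters $0$ and continuous counters $u$, and ends with continuous counters $v$. Tests only serve as an intermediate device in the lower bound.

\medskip

Multiplying all continuous values of an execution by a positive rational gives another execution. The \emph{mass} of a set of continuous counters is the sum of their values. A flow is \emph{conservative} if its entries sum to zero. We refer to the units held by discrete counters as \emph{tokens}.

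\section{Simulating Test Commands}\label{sec:test}

Let $X$ be a set of at least two continuous counters, and let $\vr s\notin X$. To simulate a test of a counter of $X$, list $X$ as $\vr z_0,\dots,\vr z_j$ with the tested counter first, and use the following program of~\cite{CJLLO23}.
\prog{\kw{grow}_{X,\vr s}(\vr z_0)}{
\fl{\vr z_1+\vr s}{2\vr z_0};\ \dots;\ \fl{\vr z_j+\vr s}{2\vr z_{j-1}};\\
\fl{\vr z_{j-1}+\vr s}{2\vr z_j};\ \dots;\ \fl{\vr z_0+\vr s}{2\vr z_1}}
The first line moves each unit of mass at most once, and it does not move the initial content of $\vr z_0$. So it at most doubles the mass of $X$. It doubles it exactly if, and only if, $\vr z_0=0$ initially and every flow empties the counter of $X$ that it reads. The second line is symmetric. Hence the mass of $X$ is at most multiplied by $4$. In case of equality, $\vr z_0$ was zero and every counter of $X$ has been multiplied by $4$.

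\medskip

We call a program \emph{$\tau$-simple on $X$} if it only uses continuous counters of $X$, its flows are conservative, and it has exactly $\tau$ tests, none of them inside a loop or a choice. For such a program $P$, let $P[\vr s]$ be obtained by replacing each test by the corresponding \kw{grow}. Let $P[\,]$ be obtained from $P[\vr s]$ by erasing $\vr s$ from all flows. Since executions can be rescaled, we get the following lemma.

\begin{lemma}\label{lem:test}
Let $P$ be $\tau$-simple on $X$, and consider a configuration in which $X$ has mass $M>0$. Every execution of $P[\vr s]$ from this configuration ends with mass at most $4^\tau M$ on $X$. If equality holds, then $P$ has an execution with the same result, up to a factor $4^\tau$ on $X$ and up to the value of $\vr s$. Conversely, every execution of $P$ arises in this way, provided that $\vr s\geq(4^\tau-1)M$ initially. The same holds for $P[\,]$, with no condition on $\vr s$.
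\end{lemma}

\section{Squaring a Surplus}\label{sec:square}

The lower bound uses discrete counters $\vr b_0,\dots,\vr b_{d-1}$ and continuous counters $\vr x_0,\dots,\vr x_d$, with $d\geq3$. We abbreviate $\vr x_0,\vr x_1,\vr x_2,\vr x_3$ as $\vr p,\vr y,\vr c,\vr s$. We put
\[\gamma=2^{10},\qquad\beta=\gamma^2=4^{10},\qquad g(a)=1-\beta^{-a}.\]
Let $\kw{load}_j$ be the series composition of the programs $\lp{\dec{\vr b_i};\inc{\vr b_j}}$ for $i<j$. The basic gadget is the following program.
\prog{\kw{Sq}}{
\fl{\vr y}{\vr p};\ \fl{\vr p+(\gamma-1)\vr s}{\gamma\vr c};\ \fl{\vr p+(\tfrac\gamma2-1)\vr s}{\tfrac\gamma2\vr y};\\
\kw{load}_1;\\
\lp{\dec{\vr b_1};\ \inc{\vr b_0};\ \inc{\vr b_0};\ \fl{\vr y+(\beta-1)\vr c}{\beta\vr p};\ \fl{\vr p}{\vr y}}}
We measure its effect by the \emph{value} $V=\vr p+\vr y+\vr c/2$. Informally, with $a$ tokens the best value obtainable is $\gamma V/(1+\beta^{-a})$. A relative surplus of $1/g(a)$ is thereby turned into $1/g(2a)$, while the number of tokens doubles.

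\begin{lemma}\label{lem:sq}
Consider an execution of \kw{Sq} starting with $\vr b_0+\vr b_1=a\geq1$. Let $V>0$ and $V'$ be the values before and after it, and let $T$ be the number of iterations of the last loop. Then $T\leq a$, the execution ends with $\vr b_0+\vr b_1=a+T$, and $V'\leq\gamma V$. Moreover:
\begin{enumerate}
\item if $T=a$ then $V'g(2a)\leq\gamma Vg(a)$;
\item if $T<a$ then $V'<\gamma Vg(a)$.
\end{enumerate}
If $\vr p=\vr c=0$ initially and $\vr s\geq\gamma Vg(a)/g(2a)-V$, then some execution has $T=a$, achieves equality in (1), and ends with $\vr p=\vr c=0$ and $\vr b_1=0$.
\end{lemma}
\begin{proof}
The claims on tokens are immediate. Let $\sigma$ and $\delta$ be the values of $\vr p+\vr y$ and of $\vr c$ after the first line, and let $\sigma',\delta'$ be their final values. Each initial unit of $\vr p+\vr y$ contributes at most $\gamma$ to $2\sigma+\delta$, and each initial unit of $\vr c$ contributes $1$. Hence $2\sigma+\delta\leq\gamma V$.

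The loop gives $\sigma'+\delta'=\sigma+\delta$ and $\sigma'\leq\beta^T\sigma$. With $\mu=1/(1+\beta^T)\leq\frac12$ we get
\[V'=\sigma'+\frac{\delta'}2\leq(1-\mu)(\sigma+\delta)+\mu\beta^T\sigma=\frac{2\sigma+\delta}{1+\beta^{-T}}\leq\frac{\gamma V}{1+\beta^{-T}}.\]
Claim (1) follows from $g(2a)=g(a)(1+\beta^{-a})$. Claim (2) follows from $g(a)(1+\beta^{1-a})>1$, which holds because $\beta-1>\beta^{1-a}$.

For the last statement, convert all the mass of $\vr y$ in the first line so that $\delta=(\beta^a-1)\sigma$. Then run all loops and all remaining flows maximally.
\end{proof}

\section{Amplifiers}\label{sec:amp}

Let $j\geq2$, $a\geq1$ and $M>0$. A configuration is an \emph{$(a,M)$-input of level $j$} if
\[\vr x_0\leq\beta^{-a}M,\qquad \vr x_0+\vr x_1=M,\qquad \vr x_2=\dots=\vr x_{j+1}=0,\qquad \vr b_0+\dots+\vr b_j\leq a.\]
It is \emph{perfect} if moreover $\vr x_0=\beta^{-a}M$ and $\vr b_0=a$. We will transform inputs for $a$ into inputs for $f_j(a)$. At level two, the main work is done by the following program.
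\prog{\kw{Core}}{
\fl{\vr y}{\vr s};\ \test{\vr y};\ \fl{(2\beta-2)\vr p}{\gamma\vr y+(2\beta-2-\gamma)\vr s};\ \test{\vr p};\\
\kw{load}_2;\ \inc{\vr b_0};\\
\lp{\dec{\vr b_2};\ \kw{Sq};\ \kw{Sq}};\\
\kw{Sq};\\
\test{\vr p};\ \test{\vr c};\ \fl{\vr y+\vr s}{2\vr p};\ \test{\vr s}}
Let $\kw{Core}^\circ$ be the variant in which the two commands $\inc{\vr b_0}$ are erased from the \kw{Sq} on the fourth line.

\begin{lemma}\label{lem:core}
Let $\eta=\beta^{-f_2(a)}$. Every execution of \kw{Core} from an $(a,M)$-input of level $2$ starts with $\vr b_0+\vr b_1+\vr b_2=a$ and ends with
\[\vr y\leq\frac{\eta M}{1-\eta},\qquad\vr p+\vr y=M,\qquad\vr c=\vr s=0,\qquad\vr b_0+\vr b_1=f_2(a),\qquad\vr b_2=0.\]
From a perfect input, some execution achieves equality for $\vr y$ and ends with $\vr b_1=0$. The same holds for $\kw{Core}^\circ$, except that its executions end with $\vr b_0+\vr b_1=0$.
\end{lemma}
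\begin{proof}
Let $X\leq\beta^{-a}M$ be the initial value of $\vr p$. After the first line, the value is $V_0=\gamma X/(2\beta-2)$, so that $V_0\,g(1)=X/(2\gamma)$. Let $V$ be the value before the last line. That line can be passed only if $\vr p=\vr c=0$ and $\vr y=V\geq M/2$. It then leaves $2V-M$ in $\vr y$.

Suppose that the loop on the third line is iterated fewer than $a$ times. Then $V\leq\gamma^{2a-1}V_0\leq M/(2\beta-2)$, which is too small. So it is iterated $a$ times. Consequently all $a$ tokens were in $\vr b_2$, and the first \kw{Sq} starts with $\vr b_0+\vr b_1=1$. In total, $2a+1$ copies of \kw{Sq} are executed.

Suppose that one of these copies falls under case (2) of Lemma~\ref{lem:sq}. Apply case (1) to the copies before the first such one, and apply $V'\leq\gamma V$ to the copies after it. This gives
\[V<\gamma^{2a+1}V_0\,g(1)=\beta^aX/2\leq M/2,\]
which is again too small. So all copies fall under case (1). The number of tokens therefore becomes $2^{2a+1}=f_2(a)$, and $V(1-\eta)\leq M/2$. This is the claimed bound on $2V-M$. In $\kw{Core}^\circ$, the last copy consumes all tokens and returns none.

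From a perfect input, use the last statement of Lemma~\ref{lem:sq} for every copy. The value then increases to $M/(2-2\eta)<M$, so $\vr s$ is always large enough.
\end{proof}

It remains to remove the denominator $1-\eta$. The next program copies $\vr y$, shrinks the copy, and subtracts what is left of it from the original.
\prog{\kw{Trim}}{
\fl{\vr y+\vr p}{\vr c+\vr s};\ \test{\vr y};\\
\kw{load}_1;\ \lp{\dec{\vr b_1};\ \inc{\vr b_0};\ \fl{\beta\vr s}{\vr y+(\beta-1)\vr p};\ \fl{\vr y}{\vr s}};\\
\fl{\vr s+\vr c}{2\vr p};\ \test{\vr s};\ \test{\vr y};\\
\fl{\vr p}{\vr y};\ \test{\vr p};\ \fl{\vr c}{\vr p};\ \test{\vr c}}
We define $\kw{Amp}_2=\kw{Core};\kw{Trim}$, which has ten tests. For $j\geq2$ we define
\prog{\kw{Amp}_{j+1}}{
\fl{\vr x_1}{\vr x_{j+2}};\ \test{\vr x_1};\\
\fl{\beta\vr x_0}{\vr x_2+(\beta-1)\vr x_1};\ \test{\vr x_0};\ \fl{\vr x_2}{\vr x_0};\ \test{\vr x_2};\\
\kw{load}_{j+1};\ \inc{\vr b_0};\\
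\lp{\dec{\vr b_{j+1}};\ \kw{Amp}_j[\vr x_{j+2}]};\\
\test{\vr x_{j+2}}^{(7)}}
The last test is repeated only to reach ten tests. Thus $\kw{Amp}_j$ is $10$-simple on $\{\vr x_0,\dots,\vr x_{j+1}\}$, and its discrete counters are $\vr b_0,\dots,\vr b_j$.

\begin{lemma}\label{lem:amp}
Every execution of $\kw{Amp}_j$ from an $(a,M)$-input of level $j$ ends in an $(f_j(a),M)$-input of level $j$. From a perfect input, some execution ends in a perfect input.
\end{lemma}
\begin{proof}
Let $j=2$, and let $Y\leq\eta M/(1-\eta)$ be the value of $\vr y$ after \kw{Core}. After the first line of \kw{Trim} we have $\vr c=\vr s=Y$. The loop is iterated at most $f_2(a)$ times, and each iteration divides $\vr s+\vr y$ by at most $\beta$. So it leaves at least $\eta Y$. The third line therefore leaves at most $(1-\eta)Y\leq\eta M$ in $\vr c$. The last line moves this amount to $\vr p$, and everything else to $\vr y$. The number of tokens is unchanged. From a perfect input we have $Y<M/2$, so the copy can be made, and all the inequalities can be attained.

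Now consider $\kw{Amp}_{j+1}$, and let $X\leq\beta^{-a}M$ be the initial value of $\vr x_0$. After the second line, the counters $\vr x_0,\dots,\vr x_{j+1}$ have mass $X$, and $\vr x_0=X/\beta$. The final test requires this mass to grow to $M$. The loop is iterated at most $a$ times. By Lemma~\ref{lem:test}, each iteration multiplies the mass by at most $4^{10}=\beta$. Hence $X=\beta^{-a}M$, there are exactly $a$ iterations, and each of them attains the factor $\beta$.

In particular all $a$ tokens were in $\vr b_{j+1}$, so the loop starts from a perfect $(1,X)$-input of level $j$. By Lemma~\ref{lem:test} and the induction hypothesis, $i$ iterations lead to an $(f_j^{\,i}(1),\beta^iX)$-input of level $j$. The case $i=a$ is the first claim. The second claim follows from the converse part of Lemma~\ref{lem:test}.
\end{proof}

The \emph{skeleton} $\overline P$ of a program $P$ is obtained by erasing its flows and tests.

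\begin{lemma}\label{lem:skel}
If $\vr b_0+\dots+\vr b_j\leq a$ before an execution of $\overline{\kw{Amp}_j}$, then this sum is at most $f_j(a)$ after it. If all $a$ tokens start in $\vr b_0$, then some execution ends with $f_j(a)$ tokens, all in $\vr b_0$.
\end{lemma}
\begin{proof}
Suppose that $\kw{load}_j$ leaves $r$ tokens behind, that the main loop is iterated $T$ times, and that $\ell$ tokens remain in $\vr b_j$. Then $r+T+\ell\leq a$. For $j=2$, the final sum is at most $2\cdot4^T(1+r)+\ell\leq f_2(a)$. For $j>2$, it is at most
\[f_{j-1}^{\,T}(1+r)+\ell\leq f_{j-1}^{\,T+r+\ell}(1)\leq f_j(a).\]
Running all loops maximally attains the bound.
\end{proof}

\section{Simulating Minsky Machines}\label{sec:sim}

A \emph{Minsky machine} is a program on two discrete counters $\vr b_1,\vr b_2$ which may also test them for zero. We consider its executions from the zero configuration. Fix such a machine $P$, a number $m\geq1$, and $d\geq3$. Put
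\[a=f_d(m)=f_{d-1}^{\,m}(1),\qquad K=2^a,\qquad\text{so that}\quad f_2(a)=2K^2.\]
The plan is to produce $K$ tokens, to let each token move of a simulated test earn one \emph{tick}, and to let the continuous counters demand $K^2$ ticks.

\medskip

The tokens are produced by
\[\kw{Weak}=\inc{\vr b_0};\ \overline{\kw{Amp}_{d-1}}^{\,(m)};\ \kw{load}_2;\ \inc{\vr b_0};\ \lp{\dec{\vr b_2};\overline{\kw{Sq}}}.\]
Start it with all discrete counters at zero. By Lemma~\ref{lem:skel} and the calculation in its proof, it ends with $\vr b_0+\vr b_1+\vr b_2\leq K$. Some execution ends with $\vr b_0=K$ and no other token.

\medskip

Let $\kw{tick}=\fl{\vr y+(\beta^2-1)\vr p}{\beta^2\vr c};\fl{\vr c}{\vr y}$, and let
\[\kw{move}(\vr b,\vr b')=\lp{\dec{\vr b};\inc{\vr b'};\kw{tick}}.\]
For $\{\vr b,\vr b'\}=\{\vr b_1,\vr b_2\}$, we simulate a zero test of $\vr b$ by
\[\kw{zero}(\vr b)=\kw{move}(\vr b',\vr b);\ \kw{move}(\vr b_0,\vr b');\ \dec{\vr b'};\ \kw{move}(\vr b',\vr b_0);\ \kw{move}(\vr b,\vr b').\]
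Suppose that $\vr b_0+\vr b_1+\vr b_2=i$ beforehand. The first two moves make at most $i$ ticks, and the last two make at most $i-1$. If there are $2i-1$ ticks in total, then $\vr b$ was zero and every move was complete. In that case the only effect on the discrete counters is to decrement $\vr b_0$.

\medskip

Let $P'$ be obtained from $P$ by the following replacements. Each $\inc{\vr b}$ becomes $\dec{\vr b_0};\inc{\vr b}$. Each $\dec{\vr b}$ becomes $\dec{\vr b};\inc{\vr b_0}$. Each zero test of $\vr b$ becomes $\kw{zero}(\vr b)$. We put
\prog{\kw{Count}}{
\kw{zero}(\vr b_1);\ \kw{zero}(\vr b_2);\ P';\\
\lp{\dec{\vr b_1};\inc{\vr b_0}};\ \lp{\dec{\vr b_2};\inc{\vr b_0}};\ \lp{\kw{zero}(\vr b_1)}}
From at most $K$ tokens, this program makes at most $\sum_{i\leq K}(2i-1)=K^2$ ticks. If it makes $K^2$ ticks, then every \kw{zero} is faithful, and so $P$ has an execution. Conversely, suppose that $P$ has an execution with $t$ commands, where $2t+3\leq K$. Then \kw{Count} can make $K^2$ ticks starting from $\vr b_0=K$ and $\vr b_1=\vr b_2=0$.

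\begin{proposition}\label{prop:lower}
From $d$, $m$ and $P$ one can compute in elementary time an instance of $(d,d+1)$-reachability with the following properties. If the instance is positive, then $P$ has an execution. If $P$ has an execution with at most $(K-3)/2$ commands, then the instance is positive.
\end{proposition}
\begin{proof}
Consider the program
\[Q=\inc{\vr b_0};\ \kw{Amp}_{d-1}^{(m)};\ \kw{Core}^\circ;\ \kw{Weak};\ \kw{Count}.\]
It is $\tau$-simple on $\{\vr x_0,\dots,\vr x_d\}$ for $\tau=10m+5$. The instance consists of the program $Q[\,]$, the source $u=(1,\beta-1,0,\dots,0)$, and the target $v=(0,4^\tau\beta,0,\dots,0)$. By Lemma~\ref{lem:test}, it is positive if, and only if, some execution of $Q$ from $u$ ends with the whole mass $M=\beta$ in $\vr y$.

Take such an execution. By Lemma~\ref{lem:amp}, it enters $\kw{Core}^\circ$ with an $(a,M)$-input of level $d-1$. By Lemma~\ref{lem:core}, all $a$ tokens then lie in $\vr b_0,\vr b_1,\vr b_2$, and all of them are consumed. So \kw{Weak} starts with all discrete counters at zero. At that point $\vr c=0$ and $\vr y\leq\eta M/(1-\eta)$, where $\eta=\beta^{-2K^2}$.

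A tick multiplies $\vr y+\vr c$ by at most $\beta^2$. After $K^2-1$ ticks this sum is therefore at most $\beta^{-2}M/(1-\eta)<M$. Hence there are at least $K^2$ ticks, and $P$ has an execution.

Conversely, the perfect executions of Lemmas~\ref{lem:amp} and~\ref{lem:core} leave $\vr y=\eta M/(1-\eta)\geq\eta M$. So $K^2$ ticks suffice to move the rest of the mass from $\vr p$ to $\vr y$.
\end{proof}

\section{Few Discrete Counters}\label{sec:disc}

We turn to the upper bounds. We view a program without tests as a graph whose edges are labelled by commands. Throughout, $N\geq2$ bounds the size of this graph and the absolute values of all numbers in the instance. It is at most exponential in the size of the input.

\medskip

The discrete counters do not depend on the continuous ones. So we can first choose a \emph{run}, that is, a path in the graph that keeps the discrete counters nonnegative. Its \emph{trace} is the word $w=a_1\cdots a_L$ of the flows that it meets. Let $R(w)$ be the set of pairs $(u,v)$ for which there are $\lambda_t\geq0$ such that all the points $u+\sum_{s\leq t}\lambda_sa_s$, for $0\leq t\leq L$, are nonnegative, and the last one is $v$.

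The set $R(w)$ is a polyhedral cone, and $R(w')\subseteq R(w)$ whenever $w'$ is a (scattered) subword of $w$. An instance is positive if, and only if, some complete run has a trace $w$ with $(u,v)\in R(w)$. Only the subwords of traces matter, so it suffices to bound a Karp--Miller graph. In this section $d$ is fixed.

\begin{lemma}\label{lem:pump}
There is a polynomial $\pi$ with the following property. Consider a run in a strongly connected graph with at most $s$ vertices and with updates in $\{-1,0,1\}^k$, where $1\leq k\leq d$. Suppose that it starts in $(q,x)$, where all entries of $x$ are at most $y$. Then one of the following holds.
\begin{enumerate}
\item Some run of length at most $\pi(s)$ leads from $(q,x)$ back to $q$ and strictly increases every counter.
\item Some counter is at most $\pi(s)(y+1)$ along the whole given run. If $k=1$, it is even at most $y+\pi(s)$.
\end{enumerate}
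\end{lemma}
\begin{proof}
The effects of simple cycles have entries at most $s$ in absolute value. We apply Farkas' lemma, together with Carath\'eodory's theorem and Cramer's rule. There are two cases.

In the first case, some nonzero $\psi\in\N^k$ with polynomial entries is nonpositive on all these effects. Removing cycles from a prefix of the run shows that the product of $\psi$ with the counters never exceeds $\psi\cdot x+s\|\psi\|_1$. This gives (2). For $k=1$ we can take $\psi=1$.

In the second case, at most $k$ simple cycles have a combination, with polynomial coefficients, that is positive on every counter. Then every vertex carries a closed path of length at most $H$, for some $H$ polynomial in $s$, that is positive on every counter. Following Rackoff, put
\[\ell_0=0,\qquad Z_i=H+\ell_{i-1},\qquad\ell_i=sZ_i^{\,i}+\ell_{i-1}.\]

We claim that if each of $i$ counters reaches $Z_i$ somewhere on a run, then some run of length at most $\ell_i$ from the same configuration makes them all at least $H$. Indeed, stop when the first counter reaches $Z_i$. Remove repeated configurations from this prefix, and apply the induction hypothesis to the other counters on the remaining run. The first counter then loses at most $\ell_{i-1}$.

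So either some counter stays below $Z_k$, which gives (2), or we can raise all counters to $H$ within $\ell_k$ steps. In the latter case, repeat the closed path $\ell_k+2s$ times and return to $q$ by a simple path. This gives (1).
\end{proof}

Let $\mathcal G_B$ be the graph whose vertices are the pairs $(q,x)$ with $x\in\{0,\dots,B,\omega\}^d$. It has the ordinary edges, with $\omega\pm1=\omega$. It also has \emph{accelerations}, which have an empty trace. If a path of ordinary edges leads from $(q,x)$ to $(q,y)$ with $y\geq x$, then an acceleration leads from $(q,x)$ to the vertex in which the strictly increased entries are set to $\omega$.

As usual~\cite{KM69}, repeating the witnessing paths sufficiently often shows that the trace of any path of $\mathcal G_B$ from the initial vertex is a subword of the trace of a run ending at the same $q$.

\begin{lemma}\label{lem:km}
There is a $\max(d,2)$-bounded function $B$ such that every run can be turned into a path of $\mathcal G_{B(N)}$ by inserting accelerations.
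\end{lemma}
\begin{proof}
We prove the following by induction on $k$. Consider a path of ordinary edges, without any bound on the values, whose initial finite values are at most $S\geq N$. Suppose that all finite counters, except for at most $k$ \emph{active} ones, stay at most $S$. Then accelerations of active counters can be inserted so that the path lies in $\mathcal G_{B_k(S)}$. We can take $B_0(S)=S$.

For $k\geq1$, store the finite inactive counters in the vertices. This gives a graph with at most $s=N(S+1)^d$ vertices. The path splits into at most $s$ factors, each inside one strongly connected component of this graph. We treat them in order. Let $y\geq s$ bound the finite values at the start of the current factor, and apply Lemma~\ref{lem:pump} to the active counters that are still finite.

In case (1), we accelerate all of them, using values at most $y+\pi(s)$. The rest of the path is then bounded by $S$. In case (2), one more counter is bounded on this factor, so the induction hypothesis applies to the factor. The next factor then starts with finite values at most $B_{k-1}(\pi(s)(y+1))+1$.

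For $k=1$, each factor only adds $\pi(s)+1$ to $y$, so $B_1$ is a polynomial. Hence $B_2$ iterates a polynomial $s$ times, and it is elementary. For $k\geq3$, Lemma~\ref{lem:bounded} shows that $B_k$ is $k$-bounded. Take $B=B_d$.
\end{proof}

\begin{proposition}\label{prop:d}
For fixed $d$, and with $h$ part of the input, reachability is in $\FF_d$ if $d\geq3$, and it is elementary if $d\leq2$.
\end{proposition}
\begin{proof}
Construct $\mathcal G_{B(N)}$. The instance is positive if, and only if, some path from the initial vertex to a final one has a trace $w$ with $(u,v)\in R(w)$. Replace each flow edge by a detour through a new vertex that carries the flow as a self-loop. The question becomes reachability in a continuous VASS, which is in NP~\cite{BH17}. The total time is elementary in $B(N)$.
\end{proof}

\section{Extremal Paths}\label{sec:ext}

In this section and the next one, $h$ is fixed. \emph{Letters} are nonzero vectors of $\Z^h$ with entries at most $N$ in absolute value. The symbol $\kappa$ stands for quantities bounded by a polynomial in $N$, where the polynomial depends only on $h$.

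\medskip

The \emph{dimension} of a word is the dimension of the span of its letters. A \emph{path along $w$} consists of a subword $b_1\cdots b_n$ of $w$ and of nonnegative points $x_0,\dots,x_n$ such that $x_i=x_{i-1}+\lambda_ib_i$ with $\lambda_i>0$. It \emph{realizes} the pair $(x_0,x_n)$.

A path is \emph{reduced} if any two consecutive letters are linearly independent. Two collinear steps can be merged, so every pair of $R(w)$ is realized by a reduced path.

\medskip

A nonnegative vector is \emph{$r$-balanced}, for $r\geq2$, if its nonzero entries lie in $[1/r,r]$. We use the following observation several times.
\begin{quote}
(\dag)\quad Let $y$ be $r$-balanced, and let $b$ be plus or minus a letter, whose negative entries lie in $\supp y$. Then $y+b/(2Nr)$ is $2Nr$-balanced, and its support is $\supp y\cup\supp b$.
\end{quote}

Fix a subspace $W$ that is spanned by letters and contains all the letters under consideration. A path is \emph{$r$-extremal} if there are vectors $\varphi_0\geq\varphi_1\geq\dots\geq\varphi_{n+1}$, compared componentwise, and an $r$-balanced pair $(u,v)$, such that:
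\begin{enumerate}
\item[(E1)] $\varphi_i\cdot b_i=0$ for $1\leq i\leq n$, and $(\varphi_i-\varphi_{i+1})\cdot x_i=0$ for $0\leq i\leq n$;
\item[(E2)] $v-u\in W$, $\supp x_0\subseteq\supp u$, and $\supp x_n\subseteq\supp v$;
\item[(E3)] $\varphi_0\cdot u<\varphi_{n+1}\cdot v$.
\end{enumerate}
Informally, the $\varphi_i$ show that the path is on the boundary of what the word allows, and that a well-behaved pair lies beyond this boundary. The path itself need not be balanced.

\begin{lemma}\label{lem:exist}
Let $g\in R(w)$. Let $z=(u,v)$ be $r$-balanced, with $v-u\in W$ and $\supp g\subseteq\supp z$. Then some pair on the segment $[g,z]$ is realized along $w$ by a reduced path, which is empty or $(2N)^hr$-extremal, followed by at most $h+1$ further steps.
\end{lemma}
\begin{proof}
Assume first that $z\notin R(w)$, and let $g'$ be the last point of the segment that lies in $R(w)$. Some linear form is nonnegative on $R(w)$, zero at $g'$, and negative at $z$. Write $w=a_1\cdots a_L$. By Farkas' lemma, this form is $(x,x')\mapsto\psi_0\cdot x-\psi_{L+1}\cdot x'$ for some vectors $\psi_0\geq\dots\geq\psi_{L+1}$ with $\psi_t\cdot a_t\leq0$. For any points $y_t=y_{t-1}+\lambda_ta_t$ we have
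\[\psi_0\cdot y_0-\psi_{L+1}\cdot y_L=\sum_{t=0}^L(\psi_t-\psi_{t+1})\cdot y_t-\sum_{t=1}^L\lambda_t\,\psi_t\cdot a_t.\]
Take a reduced path realizing $g'$. The left-hand side is zero, so every term on the right vanishes. Keep $\psi_0$, $\psi_{L+1}$, and the $\psi_t$ at the positions used by the path. These vectors show that the path is $r$-extremal.

Assume now that $z\in R(w)$. We realize $z$ itself, by induction on the number of zero entries of $v$. If $u=v$, take the empty path. Otherwise let $w'a$ be the shortest prefix of $w$ with $z\in R(w'a)$. Then $(u,v-\lambda a)\in R(w')$ for some $\lambda>0$.

If $\supp a\subseteq\supp v$, put $v'=v$. Otherwise put $v'=v-a/(2Nr)$. In the latter case (\dag) applies, because $v-\lambda a\geq0$, and $v'$ has fewer zero entries than $v$. In both cases $\supp(v-\lambda a)\subseteq\supp v'$.

If $(u,v')\in R(w')$, then $v'\neq v$. We apply the induction hypothesis to $(u,v')$ and append one step along $a$. If $(u,v')\notin R(w')$, we apply the first paragraph to the word $w'$ and the pairs $(u,v-\lambda a)$ and $(u,v')$. This gives an extremal path from $u$ to some $v-\lambda'a$ with $\lambda'>0$, and we append one step along $a$. The factor $2N$ is incurred at most $h$ times.
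\end{proof}

Cut a path greedily from the left into \emph{blocks}, which are minimal factors whose letters span $W$, and a remainder whose letters do not span $W$. A \emph{middle step} is a step of a block other than the first block and the last one. We measure linear forms on $W$ by
\[\|\varphi\|=\max\{\varphi\cdot e\mid e\in W,\ \|e\|_\infty\leq1\}.\]

\begin{lemma}\label{lem:blocks}
An $r$-extremal path has at most $\kappa r^2$ blocks. For all middle steps $i$ and $j$, we have $0<\|\varphi_j\|\leq\kappa r^2\|\varphi_i\|$.
\end{lemma}
\begin{proof}
We may assume that there are middle steps. Let them be $p,\dots,q$. Let $I$ be the set of coordinates that do not vanish on $W$, and put $r_1=(2N)^hr$.

We first move $u$ along the first block. Start from $y=u$, and consider $i=1,\dots,p-1$ in order. Whenever $\supp x_i\not\subseteq\supp y$, add a multiple of $b_i$ to $y$ as in (\dag). This is allowed, because the negative entries of $b_i$ lie in $\supp x_{i-1}$, which is contained in $\supp y$. It happens at most $h$ times.

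Every coordinate of $I$ changes during the first block, so it is positive at one of its points. The resulting vector $u'$ is therefore $r_1$-balanced and positive on $I$. By monotonicity of the $\varphi_i$ and (E1), we have $\varphi_p\cdot u'\leq\varphi_0\cdot u$.

Symmetrically, we move $v$ backward along the steps after $q$. This gives an $r_1$-balanced vector $v'$, positive on $I$, with $\varphi_q\cdot v'\geq\varphi_{n+1}\cdot v$. Note that $u'-v'\in W$.

Put $\Delta=\sum_{f\in I}(\varphi_p-\varphi_q)[f]$. For a middle step $i$, condition (E3) gives
\[0>(\varphi_p-\varphi_i)\cdot u'+(\varphi_i-\varphi_q)\cdot v'+\varphi_i\cdot(u'-v')\geq\frac\Delta{r_1}-r_1\|\varphi_i\|.\]
Hence $\Delta<r_1^2\|\varphi_i\|$. Since $\|\varphi_j\|\leq\|\varphi_i\|+\Delta$, the second claim follows.

Now consider a middle block, with steps $i,\dots,i'$, and put $\Delta'=\sum_{f\in I}(\varphi_i-\varphi_{i'})[f]$. For each step $j$ of this block,
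\[|\varphi_i\cdot b_j|=|(\varphi_i-\varphi_j)\cdot b_j|\leq N\Delta'.\]
These letters span $W$, so Cramer's rule gives $\|\varphi_i\|\leq\kappa\Delta'$. Thus $\Delta'>\Delta/(\kappa r_1^2)$. The quantities $\Delta'$ of the middle blocks sum to at most $\Delta$, which bounds the number of these blocks.
\end{proof}

In a plane we need more. An extremal path may have about $r^2$ steps, and composing that many linear maps could produce coefficients exponential in $r$. We show that only logarithmically many steps affect the coefficients multiplicatively.

\begin{lemma}\label{lem:plane}
Let $\dim W=2$, and consider a reduced $r$-extremal path. Except for at most seven of them, its coefficients $\lambda_i$ are given by linear forms in $x_3$. These forms have a common denominator and numerators that are at most $r^\kappa$ in absolute value.
\end{lemma}
\begin{proof}
Assume that $n>7$. The blocks are pairs of steps. So the middle steps are $3,\dots,q$ with $q\geq n-3$, and $n\leq\kappa r^2$. Put $\alpha_i=\varphi_i-\varphi_{i+1}\geq0$.

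Let $3\leq i<q$. The letters $b_i$ and $b_{i+1}$ span $W$, and $\varphi_{i+1}\cdot b_{i+1}=0$. Hence
\[|\alpha_i\cdot b_i|=|\varphi_{i+1}\cdot b_i|\geq\|\varphi_{i+1}\|/\kappa.\]
So we can choose a coordinate $f_i$ such that
\begin{equation}\label{eq:alpha}
b_i[f_i]\neq0\qquad\text{and}\qquad\alpha_i[f_i]\geq\|\varphi_{i+1}\|/\kappa>0.
\end{equation}
By (E1) we have $x_i[f_i]=0$. Therefore
\begin{equation}\label{eq:lambda}
\lambda_i=-x_{i-1}[f_i]/b_i[f_i].
\end{equation}
We call a step $i$ with $4\leq i<q$ \emph{parallel} if the coordinates $f_{i-1}$ and $f_i$ are proportional on $W$, and \emph{oblique} otherwise.

\medskip

We first count the oblique steps. Let $J$ be the set of those with a given pair $(f_{i-1},f_i)=(f,f')$. Choose $i^*\in J$ maximizing $x_{i-1}[f']$. Put $y=x_{i^*-1}$ and $\delta=y[f']>0$, and note that $y[f]=0$.

For $j\in J$ we have $x_j[f']=0$ and $0\leq x_j[f]\leq N\delta$. The vector $x_j-y$ lies in $W$, on which $f$ and $f'$ are independent. So $\|x_j-y\|_\infty\leq\kappa\delta$.

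By (E1), the number $\varphi_{i+1}\cdot x_i$ does not depend on $i$. Hence
\[(\varphi_{i^*}-\varphi_{j+1})\cdot y=\varphi_{j+1}\cdot(x_j-y).\]
The right-hand side is at most $\kappa\delta\|\varphi_{j+1}\|$ in absolute value. The left-hand side equals $\sum_{i^*\leq l\leq j}\alpha_l\cdot y$ if $j\geq i^*$, and it equals $-\sum_{j<l<i^*}\alpha_l\cdot y$ if $j<i^*$. Moreover, $\alpha_l\cdot y\geq\delta\|\varphi_{l+1}\|/\kappa$ for $l\in J$, by~\eqref{eq:alpha}. We obtain
\[\sum_{l\in J,\ i^*\leq l\leq j}\|\varphi_{l+1}\|\leq\kappa\|\varphi_{j+1}\|\quad(j\geq i^*),\qquad
\sum_{l\in J,\ j\leq l<i^*}\|\varphi_{l+1}\|\leq\kappa\|\varphi_{j+1}\|\quad(j<i^*).\]
So on each side of $i^*$, these partial sums grow by a factor at least $1+1/\kappa$ with each element of $J$. By Lemma~\ref{lem:blocks}, they grow by a factor at most $\kappa r^2$ overall. Summing over the $h^2$ pairs $(f,f')$, the number $o$ of oblique steps is at most $\kappa\log r$.

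\medskip

For a parallel step $i$, there is a quotient $\rho$ of two entries of a letter such that $e[f_i]=\rho\,e[f_{i-1}]$ for all $e\in W$. Since $x_{i-1}[f_{i-1}]=0$ and $x_{i-1}-x_3\in W$, we get
\[x_{i-1}[f_i]=x_3[f_i]-\rho\,x_3[f_{i-1}].\]
By~\eqref{eq:lambda}, $\lambda_i$ is then a linear form in $x_3$, with coefficients at most $N$ and with denominator dividing $(N!)^2$.

For an oblique step, \eqref{eq:lambda} multiplies the coefficients of the forms describing the current point by at most $N+1$. It multiplies their denominator by a divisor of $N!$.

So all $x_i$ and $\lambda_i$ with $4\leq i<q$ are linear in $x_3$. They have the common denominator $(N!)^{o+2}$, and their coefficients are at most $(1+nN^2)(N+1)^o$. Both numbers are at most $r^\kappa$. The exceptional steps are $1,2,3$ and $q,\dots,n$.
\end{proof}

\begin{corollary}\label{cor:split}
Let $w$ be a word of dimension $k$, let $W$ be its span, and let $g,z,r$ be as in Lemma~\ref{lem:exist}. Then some pair $g'$ on the segment $[g,z]$ has the following properties.
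\begin{enumerate}
\item If $k\geq2$, then $g'\in R(w_1\cdots w_n)$ for a subword $w_1\cdots w_n$ of $w$ such that $n\leq\kappa r^2$ and every $w_i$ has dimension less than $k$.
\item If $k\leq2$, then there is a subword $w'$ of $w$ of length at most $r^\kappa$, and there is a system of linear inequalities in $2h+(h+8)$ variables with integer coefficients at most $r^\kappa$ in absolute value. The projection of its solution set on the first $2h$ variables contains $g'$ and is contained in $R(w')$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $k\leq1$, a reduced path realizing $g$ has at most one step, and we take $g'=g$. Otherwise take the pair and the path given by Lemma~\ref{lem:exist}.

For (1), split the last letter off each block, treat the further steps as single letters, and apply Lemma~\ref{lem:blocks}.

For (2), let $w'$ be the word of the path. Introduce a variable for each exceptional coefficient of Lemma~\ref{lem:plane} and for each further step. Express the other coefficients by their linear forms. The system states that all coefficients and all points are nonnegative, and that the last point is the second component of the pair.
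\end{proof}

\section{Few Continuous Counters}\label{sec:cont}

Corollary~\ref{cor:split} needs a balanced pair $z$. We obtain one by first solving an easier problem, in which one word is relaxed to a linear constraint. This requires an induction over systems that contain several words.

\medskip

A \emph{scheme} consists of finitely many rational variables, finitely many strict or weak linear inequalities with integer coefficients, and finitely many \emph{segments} $(u,w,v)$. In a segment, $u$ and $v$ are $h$-tuples of variables, and $w$ is a word. A \emph{solution} satisfies the inequalities, and it satisfies $(u,v)\in R(w)$ for every segment. The solutions of a scheme form a convex set.

A solution is \emph{$B$-small} if its nonzero values have absolute value in $[1/B,B]$, and every segment is satisfied along a subword of length at most $B$. A scheme has \emph{size at most $x$} if $x$ bounds the number of its variables, the number of its segments, the absolute values of its coefficients, and $h!\,N^h$. Neither the lengths of the words nor the number of inequalities is counted.

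\begin{lemma}\label{lem:scheme}
For every $k\geq2$ there is a $k$-bounded function $G_k$ with the following property. Every solvable scheme of size at most $x$, whose words have dimension at most $k$, has a $G_k(x)$-small solution.
\end{lemma}
\begin{proof}
Both parts of the proof use the same step. Take a solution $g$ and a segment $(u,w,v)$, and let $W$ be the span of $w$. The \emph{relaxed} scheme replaces this segment by three linear conditions:
\begin{itemize}
\item $u\geq0$ and $v\geq0$;
\item $v-u\in W$;
\item the entries of $(u,v)$ that are positive in $g$ are positive.
\end{itemize}
It is solved by $g$, and its new coefficients are at most $h!\,N^h$.

Suppose that the relaxed scheme has an $r$-small solution $z$. Every convex combination of $g$ and $z$ satisfies the original inequalities and all the other segments. By Corollary~\ref{cor:split}, one of these combinations also satisfies the chosen segment, in the special form described there. The \emph{refined} scheme replaces the chosen segment by that special form. It is solvable, and each of its solutions gives a solution of the original scheme.

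\medskip

Let $k=2$. Consider a solvable scheme with $P$ segments, at most $\nu$ variables, and coefficients at most $S$, where $S\geq h!\,N^h$. We show by induction on $P$ that it has an $S^{E(P,\nu)}$-small solution, where
\[E(0,\nu)=(\nu+2)^2,\qquad E(P+1,\nu)=\kappa\,E(P,\nu)\,E(P,\nu+h+8).\]

For $P=0$, maximize a common slack, capped at $1$, for the strict inequalities. Some optimal solution consists of quotients of minors of order at most $\nu+1$~\cite{Schr86}, and these minors are at most $S^{(\nu+2)^2}$.

For $P+1$ segments, the relaxed scheme has an $r$-small solution with $r=S^{E(P,\nu)}$. Refine by Corollary~\ref{cor:split}(2). The refined scheme has $P$ segments, at most $\nu+h+8$ variables, and coefficients at most $r^\kappa$. The removed segment only needs a subword of length at most $r^\kappa$. So the induction hypothesis gives the claim. The function $E$ is elementary, and this defines $G_2$.

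\medskip

Let $k\geq3$. We define by induction a bound $G_{k,P}(x)\geq x$ for schemes with at most $P$ segments of dimension $k$. We start with $G_{k,0}=G_{k-1}$.

Given $P+1$ such segments, relax one of them. This gives $r=G_{k,P}(x)$. Refine by Corollary~\ref{cor:split}(1), with new variables for the intermediate points. The refined scheme has $P$ segments of dimension $k$, and its size is at most $q(r)$ for a fixed polynomial $q$ with $q(r)\geq r^2$. Concatenating the subwords of the new segments at most squares the bound. So we can take
\[G_{k,P+1}=q\circ G_{k,P}\circ q\circ G_{k,P}.\]
Thus $G_{k,P}$ is a composition of $2^P$ copies of $G_{k-1}$ and fewer than $2^{P+1}$ copies of $q$. By Lemma~\ref{lem:bounded}, the function $G_k(x)=G_{k,x}(x)$ is $k$-bounded.
\end{proof}

\begin{theorem}\label{thm:subword}
For every $h$ there is a $\max(h-1,2)$-bounded function $L$ with the following property. Let $u,v\in\{0,\dots,N\}^h$, and let $w$ be any word of letters with entries at most $N$ in absolute value. If $(u,v)\in R(w)$, then $(u,v)\in R(w')$ for some subword $w'$ of $w$ of length at most $L(N)$.
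\end{theorem}
\begin{proof}
If $w$ has dimension at most $2$, apply Lemma~\ref{lem:scheme} directly. Otherwise, note that $(u,v)$ is $N$-balanced, and apply Corollary~\ref{cor:split}(1) with $g=z=(u,v)$. This gives a solvable scheme of size polynomial in $N$, whose words have dimension at most $h-1$. Apply Lemma~\ref{lem:scheme} to it and concatenate the subwords.
\end{proof}

\begin{proposition}\label{prop:h}
For fixed $h$, and with $d$ part of the input, reachability is in $\FF_{h-1}$ if $h\geq4$, and it is elementary if $h\leq3$.
\end{proposition}
\begin{proof}
Enumerate the words $w'$ of length at most $L(N)$ over the flows of the program. For each of them, check $(u,v)\in R(w')$ by linear programming. Then check whether $w'$ is a subword of the trace of a complete run. This is a coverability problem for the product of the program with an automaton having $|w'|+1$ states, so it needs only exponential space~\cite{Rac78}. The total time is elementary in $L(N)$ and the size of the input.
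\end{proof}

\section{Complexity in Fixed Dimension}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $k=\min(d,h-1)$. If $k\geq3$, then $(d,h)$-reachability is $\FF_k$-complete. If $k\leq2$, it is elementary.
\end{theorem}
\begin{proof}
The upper bounds are Propositions~\ref{prop:d} and~\ref{prop:h}. Unused counters can be added freely, so it remains to show that $(k,k+1)$-reachability is $\FF_k$-hard.

Consider a problem decided by a Turing machine in time $F_k(p(n))$, where we may assume $p(n)\geq n$. From an input of length $n$, Minsky's construction~\cite{Min67} gives a machine $P$ that has an execution if, and only if, the input is accepted. In that case, $P$ has an execution whose length $t$ is elementary in $F_k(p(n))$. Hence $2t+3\leq F_k(p(n)+c)$ for a constant $c$.

Put $m=2(p(n)+c)+1$. By Lemma~\ref{lem:f}, we have $2^{f_k(m)}\geq2t+3$. So the instance given by Proposition~\ref{prop:lower} for $k$, $m$ and $P$ is positive if, and only if, the input is accepted. It is computed in time elementary in $p(n)$.
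\end{proof}

\begin{corollary}
For $d\geq3$, reachability with $d$ discrete counters and any number of continuous counters is $\FF_d$-complete. For $h\geq4$, reachability with $h$ continuous counters and any number of discrete counters is $\FF_{h-1}$-complete.
\end{corollary}

\begin{corollary}
Reachability for hybrid programs with $D$ counters in total is $\FF_{\lfloor(D-1)/2\rfloor}$-complete for $D\geq7$. It is elementary for $D\leq6$.
\end{corollary}
\begin{proof}
The maximum of $\min(d,h-1)$ subject to $d+h=D$ is $\lfloor(D-1)/2\rfloor$.
\end{proof}

\begin{remark}\label{rem:embed}
$(d,h)$-reachability reduces to reachability for ordinary VASS of dimension $d+h+1$. First add $(u,1)$ a positive number of times to the $h$ continuous counters and one new counter. Then run the program, with each flow turned into a loop. Finally subtract $(v,1)$ repeatedly, empty the discrete counters, and require all counters to be zero. The new counter holds a common denominator of the rational execution. Hybrid programs are thus a fragment of Petri nets, and Theorem~\ref{thm:main} gives the exact complexity of this fragment.
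\end{remark}

\section{Conclusion}

When the roles of the counters are fixed in advance, each level of the fast growing hierarchy costs exactly one discrete counter and one continuous counter. Any construction reaching $\FF_d$ with $d+O(1)$ counters must therefore leave this setting. Ordinary Petri nets offer two possibilities that our upper bounds do not cover.
\begin{itemize}
\item A counter may be small in one part of a run and large in another.
\item A cycle on small counters may also update large ones. Such cycles offer directions whose coefficients grow during the run, whereas Lemma~\ref{lem:blocks} needs a fixed bound on the letters.
\end{itemize}
Extending Theorem~\ref{thm:subword} to such directions seems to us the natural next step toward the exact complexity of Petri nets in fixed dimension.

\end{document}
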